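\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\GG{\mathbb{G}}
\newcommand\UU{\mathcal{U}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\let\epsilon=\varepsilon
\let\phi=\varphi
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{questions}[theorem]{Questions}
\newtheorem*{repA}{Theorem~\ref{thm:char}}
\newtheorem*{repB}{Theorem~\ref{thm:universal}}
\newtheorem*{repC}{Theorem~\ref{thm:theta}}
\newtheorem*{repD}{Theorem~\ref{thm:umd}}
\newtheorem*{repE}{Theorem~\ref{thm:example}}

\title[Hyperbolic Hilbert geometries in Banach spaces]
{Gromov hyperbolic Hilbert geometries in infinite-dimensional Banach spaces}
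\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Banach spaces contain a bounded convex domain whose Hilbert
metric is Gromov hyperbolic. In a UMD space, every convex body can be
approximated by such domains, and in a $\theta$-Hilbertian space the unit ball
is one. In a space that is not superreflexive, on the other hand, every Hilbert
geometry contains every finite metric space almost isometrically.
Superreflexivity is thus necessary. We show that it is sufficient for Banach
lattices, but not in general.
\end{abstract}
\maketitle

\section{Introduction}

Karlsson and Noskov~\cite{KN} proved that the Hilbert geometry on a
finite-dimensional convex domain is Gromov hyperbolic when the boundary is
$C^2$ with positive curvature. Benoist~\cite{Benoist} then found a condition on
the boundary that is both necessary and sufficient. At the opposite end of the
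curvature scale, Foertsch and Karlsson~\cite{FK} showed that only simplices give
normed spaces. Walsh~\cite{Walsh} settled this flat case in infinite dimension:
the Hilbert geometries isometric to Banach spaces come from the cones $C^+(K)$
of positive continuous functions on compact spaces.

In this paper, we treat the negatively curved case in infinite dimension.

Here a question arises that has no finite-dimensional counterpart. Every
finite-dimensional space contains an ellipsoid, but it is not clear that a given
Banach space contains any domain with a hyperbolic Hilbert metric. We find the
spaces that do.

Banach spaces are real unless stated otherwise. A \emph{convex body} is a
non-empty bounded open convex set. We call it \emph{hyperbolic} if its Hilbert
metric $d_H$ is Gromov hyperbolic, and we call a Banach space
\emph{hyperbolisable} if it contains a hyperbolic convex body.

For a continuous convex function $F$ on a Banach space $X$, write
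\begin{align*}
\Delta_hF(x)&:=\tfrac12\big(F(x+h)+F(x-h)\big)-F(x),\\
D(x,z)&:=F(x)-F(z)-\langle z^*,x-z\rangle,
\end{align*}
where $z^*$ is a subgradient of $F$ at $z$. The second quantity is the Bregman
distance. We say that $F$ is \emph{balanced} if, for some $K$, we have
$D(x,z)\le KD(z,x)$ for all points and all subgradients. We say that $F$ is
\emph{doubling} if, for some $\eta\in(0,1)$,
\begin{align}\label{eq:doubling}
\eta\,\Delta_{3h}F(x)\le\Delta_hF(x),\qquad\text{for all $x,h\in X$}.
\end{align}

Let $\mu$ be a finitely supported positive measure on $X$. An
\emph{$\eta$-collision} replaces a part of $\mu$ of the form
\begin{align*}
\frac\lambda2(\delta_{y+h}+\delta_{y-h})
\qquad\text{by}\qquad
\lambda(1-\eta)\delta_y+\frac{\lambda\eta}2(\delta_{y+3h}+\delta_{y-3h}).
\end{align*}
So two particles usually merge, but with probability $\eta$ they fly apart. We
write $\mu\to_\eta\mu'$ if $\mu'$ is obtained from $\mu$ by finitely many
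$\eta$-collisions.

\begin{repA}
The following are equivalent for a Banach space $X$:
\begin{enumerate}
\item $X$ is hyperbolisable;
\item $X$ has an equivalent norm whose square is balanced;
\item $X$ has an equivalent norm whose square is doubling;
\item there exist $\eta\in(0,1)$ and $C$ such that
$\int\|x\|^2d\mu'\le C\int\|x\|^2d\mu$ whenever $\mu\to_\eta\mu'$.
\end{enumerate}
\end{repA}

The remaining results place this class among the classical ones. Outside the
superreflexive spaces, hyperbolicity fails as badly as possible.

\begin{repB}
Let $\Omega$ be any convex body in a Banach space that is not superreflexive.
Then, for every finite metric space $(S,d)$ and every $\epsilon>0$, there is a
map $\phi\colon S\to\Omega$ such that
$d(a,b)-\epsilon\le d_H(\phi(a),\phi(b))\le d(a,b)$ for all $a,b\in S$.
\end{repB}

A complex Banach space is \emph{$\theta$-Hilbertian} if it is a complex
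interpolation space $[X_0,H]_\theta$, with $H$ a Hilbert space and
$0<\theta<1$. The $L_p$ spaces and the Schatten classes, with $1<p<\infty$, are
examples.

\begin{repC}
The unit ball of a $\theta$-Hilbertian space is hyperbolic. A Banach lattice is
hyperbolisable if and only if it is superreflexive.
\end{repC}

Our main existence theorem assumes no lattice or interpolation structure.

\begin{repD}
Let $\Omega$ be a convex body containing the origin in a UMD space, and let
$0<\lambda<1$. Then, there is a hyperbolic convex body $\Omega'$ with
$\lambda\Omega\subset\Omega'\subset\Omega$. If $\Omega$ is symmetric, then
$\Omega'$ may be taken symmetric.
\end{repD}

In particular, every norm on a UMD space can be approximated by norms whose
square has a Bregman distance that is symmetric up to a constant. Since some
superreflexive lattices are not UMD~\cite{Bourgain}, one might expect the
hyperbolisable spaces to be exactly the superreflexive ones. This is false,
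even for spaces that nearly satisfy the parallelogram law.

\begin{repE}
For each $\lambda\in(1,2)$, there is a separable superreflexive Banach space
that contains no hyperbolic convex body and satisfies
\begin{align*}
\|x+y\|^2+\|x-y\|^2\le2\lambda\big(\|x\|^2+\|y\|^2\big),
\qquad\text{for all $x$ and $y$}.
\end{align*}
\end{repE}

The main technique is to turn hyperbolicity into the
inequality~\eqref{eq:doubling}, which is linear in $F$, and then to dualise.
The first step is a dimension-free form of Benoist's criterion. The second is
in the spirit of Burkholder's method~\cite{Burkholder}. In UMD spaces we control
collisions by splitting the path of a particle into a forward and a backward
martingale. This idea is due to Lyons and Zheng~\cite{LZ}, and was used in
Banach spaces by Naor, Peres, Schramm, and Sheffield~\cite{NPSS}.

For other finite-dimensional results on hyperbolicity, see~\cite{CVV}. The
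relation between doubling and quasi-metric properties of Bregman distances is
familiar from the Monge--Amp\`ere equation~\cite{GH}. Kindermann~\cite{Kindermann}
showed that the $p$th power of the norm of $L_p$ is balanced; see
also~\cite{NG}. The norm in our counterexample is modelled on approximation
spaces~\cite{Pietsch}, and lives on finite groups that locally resemble a tree.
Graphs of large girth are also used in~\cite{sphere} to construct a
superreflexive space, for a different purpose.

Section~\ref{sec:prelim} contains preliminaries. We characterise hyperbolic
bodies in section~\ref{sec:gauge} and hyperbolisable spaces in
section~\ref{sec:char}. Sections~\ref{sec:universal}, \ref{sec:theta},
and~\ref{sec:umd} deal with, respectively, non-superreflexive,
$\theta$-Hilbertian, and UMD spaces. The counterexample is in
section~\ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}

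\subsection{Hilbert's metric}
Let $\Omega$ be a convex body. For $x,y\in\Omega$, put
\begin{align*}
M(x,y):=\sup_\ell\frac{\ell(x)}{\ell(y)},
\qquad d_H(x,y):=\log M(x,y)M(y,x),
\end{align*}
where $\ell$ ranges over the continuous affine functions that are positive on
$\Omega$. If $x\neq y$, the supremum is attained by any such $\ell$ that
vanishes where the ray from $x$ through $y$ meets $\partial\Omega$. So $\log M$
is the Funk metric, $d_H$ is the usual logarithm of a cross ratio, and line
segments are geodesics. Since $M\ge1$, each $\ell$ as above satisfies
\begin{align}\label{eq:harnack}
\ell(x)\le e^{d_H(x,y)}\ell(y).
\end{align}
One may also work in the open cone over $\Omega$, with
$M(x,y)=\inf\{\lambda\mid x\le\lambda y\}$; see~\cite{Walsh}.

\subsection{Gromov hyperbolicity}
A metric $d$ is \emph{Gromov hyperbolic} if
\begin{align*}
d(x,y)+d(z,w)-\max\big(d(x,z)+d(y,w),\ d(x,w)+d(y,z)\big)
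\end{align*}
is bounded above. For a geodesic space, proper or not, this is equivalent to the
existence of $\delta$ such that each side of any geodesic triangle lies in the
$\delta$-neighbourhood of the other two~\cite[III.H.1]{BH}.

\subsection{Doubling convex functions}

\begin{lemma}\label{lem:line}
A continuous convex function $F$ is balanced if and only if it is doubling. In
this case its subgradients are unique, and there is $K$ such that
\begin{align}\label{eq:quasi}
D(x,z)\le K\big(D(x,y)+D(y,z)\big),\qquad\text{for all $x$, $y$, and $z$}.
\end{align}
\end{lemma}

\begin{proof}
Let $f$ be the restriction of $F$ to a line, and let $m$ be the measure $f''$.
By the Hahn--Banach theorem, each subgradient of $f$ extends to one of $F$. For
$J=[a,b]$, using the left derivative at $a$ and the right derivative at $b$, we
have
\begin{equation}\label{eq:three}
\begin{gathered}
D(b,a)=\int_J(b-t)\,dm,\qquad D(a,b)=\int_J(t-a)\,dm,\\
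\frac{f(a)+f(b)}2-f\Big(\frac{a+b}2\Big)=\frac12\int_J\min(t-a,b-t)\,dm.
\end{gathered}
\end{equation}
We show that both properties are equivalent to the following.
\begin{itemize}
\item[$(*)$] For each $\alpha\in(0,1)$ there is $c>0$, independent of the line,
such that $m(I)\ge c\,m(J)$ for all compact intervals $I\subset J$ with
$|I|\ge\alpha|J|$.
\end{itemize}

Suppose $F$ is balanced with constant $K$, and let $\gamma:=1/(2K+2)$. Since
$D(a,b)+D(b,a)=|J|m(J)$, we have
\begin{align*}
2\gamma|J|m(J)\le D(a,b)\le\gamma|J|m(J)+|J|\,m\big([a+\gamma|J|,b]\big).
\end{align*}
So cutting a proportion at most $\gamma$ off the left end of an interval retains
a proportion at least $\gamma$ of its mass. The same holds at the right end. A
bounded number of cuts leads from $J$ to $I$, which gives~$(*)$.

Suppose $F$ is doubling. By the last formula in~\eqref{eq:three},
\begin{align*}
\eta h\,m([t-2h,t+2h])\le2\eta\Delta_{3h}f(t)\le2\Delta_hf(t)
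\le h\,m([t-h,t+h]).
\end{align*}
Iterating gives~$(*)$.

Now assume~$(*)$. Then $m$ has no atoms, since an atom at $t$ would bound below
the mass of each interval $[t+2^{-k-1},t+2^{-k}]$. So $f$ is differentiable.
Considering the middle third of $J$, we see that the three quantities
in~\eqref{eq:three} are comparable to $|J|m(J)$, with uniform constants. Hence
$F$ is balanced and, by~$(*)$ again, doubling.

Finally, $D(\cdot,y)$ is non-negative and differs from $F$ by an affine
function. Therefore
\begin{align*}
\frac{F(x)+F(z)}2-F\Big(\frac{x+z}2\Big)\le\frac{D(x,y)+D(z,y)}2.
\end{align*}
The left-hand side is comparable to $D(x,z)$, and $D(z,y)$ is comparable to
$D(y,z)$. This proves~\eqref{eq:quasi}.
\end{proof}

\section{The gauge of a hyperbolic convex body}\label{sec:gauge}

The \emph{gauge} of a convex body $\Omega$ containing the origin is
$g(x):=\inf\{t>0\mid x\in t\Omega\}$. It is sublinear and comparable to the norm.

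\begin{proposition}\label{prop:gauge}
The body $\Omega$ is hyperbolic if and only if $F:=g^2$ is balanced.
\end{proposition}

\begin{proof}
Assume that $F$ is balanced, and let $K\ge1$ serve both in the definition and
in~\eqref{eq:quasi}. Write $s:=1-F$. For each $z\in X$, the function
$\ell_z:=s+D(\cdot,z)$ is affine and positive on $\Omega$. If
$z\in\partial\Omega$, it vanishes at $z$. So
$M(x,y)=\sup_z\ell_z(x)/\ell_z(y)$. Define
\begin{align*}
\rho(x,y):=s(x)+s(y)+D(x,y)+D(y,x),\qquad\text{for $x,y\in\Omega$}.
\end{align*}
From~\eqref{eq:quasi} we get $M(x,y)\le K\rho(x,y)/s(y)$. Taking $z=y$, and
using $M\ge1$, we get $M(x,y)\ge\rho(x,y)/\big((2K+2)s(y)\big)$. Hence,
\begin{align}\label{eq:cone}
d_H(x,y)=\log\frac{\rho(x,y)^2}{s(x)s(y)}+O(1).
\end{align}
The function $\rho$ is symmetric, and
$\rho(x,z)\le2K\max(\rho(x,y),\rho(y,z))$. We claim that
\begin{align*}
\rho(x,y)\rho(z,w)\le4K^2\max\big(\rho(x,z)\rho(y,w),\ \rho(x,w)\rho(y,z)\big).
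\end{align*}
By symmetry, we may assume that $\rho(x,z)$ is the smallest of the four factors
on the right. Then $\rho(x,y)\le2K\rho(y,z)$ and $\rho(z,w)\le2K\rho(x,w)$, as
required. Together with~\eqref{eq:cone}, the claim shows that $\Omega$ is
hyperbolic.

Conversely, assume that $\Omega$ is hyperbolic, with $\delta$ as in
section~\ref{sec:prelim}. Let $\xi,\zeta\in\partial\Omega$, and let $\xi^*$ and
$\zeta^*$ be subgradients of $g$ at these points. The functions $\ell:=1-\xi^*$
and $\ell':=1-\zeta^*$ are positive on $\Omega$, and vanish at $\xi$ and $\zeta$,
respectively. Put $\beta:=\ell(\zeta)$ and $\beta':=\ell'(\xi)$.

Fix $t\in(0,1)$. The side $[t\xi,t\zeta]$ of the triangle with vertices $0$,
$t\xi$, and $t\zeta$ is connected. So it contains a point $p$ within distance
$\delta$ of both a point $q\in[0,t\xi]$ and a point $q'\in[0,t\zeta]$. Checking
at endpoints, we see that $\ell\ge\min(1,\beta)$ on $[0,\zeta]$, that
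$\ell\le\ell'$ on $[0,\xi]$, and that $\ell'\le1-t+\beta'$ on $[t\xi,t\zeta]$.
By~\eqref{eq:harnack},
\begin{align*}
\min(1,\beta)\le\ell(q')\le e^{2\delta}\ell(q)\le e^{2\delta}\ell'(q)
\le e^{3\delta}\ell'(p)\le e^{3\delta}(1-t+\beta').
\end{align*}
Now $\beta\le1+g(-\zeta)$, which is bounded independently of $\xi$ and $\zeta$.
Letting $t$ tend to $1$, we get $\beta\le K\beta'$ for a uniform $K\ge1$.

For $a\ge0$, the subgradients of $F$ at $a\xi$ are the functionals $2a\xi^*$.
Thus, for $a,b\ge0$,
\begin{align*}
D(b\zeta,a\xi)=(a-b)^2+2ab\beta\le K\big((a-b)^2+2ab\beta'\big)=KD(a\xi,b\zeta).
&\qedhere
\end{align*}
\end{proof}

\section{Banach spaces containing a hyperbolic convex body}\label{sec:char}

\begin{proposition}\label{prop:dual}
Let $g$ be the gauge of a convex body. Suppose that
$\int g^2d\mu'\le C\int g^2d\mu$ whenever $\mu\to_\eta\mu'$. Then, there is a
gauge $g'$ such that $g^2\le g'^2\le Cg^2$ and $g'^2$ is doubling. If $g$ is
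even, then $g'$ may be taken even.
\end{proposition}

\begin{proof}
All measures will be finitely supported. Let $\mathcal K$ be the convex cone
generated by the signed measures
\begin{align*}
\kappa_{y,h}:=\tfrac12(\delta_{y+h}+\delta_{y-h})-(1-\eta)\delta_y
-\tfrac\eta2(\delta_{y+3h}+\delta_{y-3h}).
\end{align*}
Suppose $\alpha$ and $\beta$ are positive measures with
$\alpha-\beta=\sum_i\lambda_i\kappa_{y_i,h_i}$, where $\lambda_i\ge0$. Put
$\sigma:=\sum_i\lambda_i(\delta_{y_i+h_i}+\delta_{y_i-h_i})/2$. Then
$\alpha+\sigma\to_\eta\beta+\sigma$. Repeating this gives
$n\alpha+\sigma\to_\eta n\beta+\sigma$ for every $n$. We apply the hypothesis,
divide by $n$, and take the limit, to get $\int g^2d\beta\le C\int g^2d\alpha$.

For a signed measure $\nu$, define
\begin{align*}
p(\nu):=\inf\Big\{C\int g^2d\alpha-\int g^2d\beta\ \Big|\
\alpha,\beta\ge0,\ \alpha-\beta-\nu\in\mathcal K\Big\}.
\end{align*}
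The pair $(\nu^+,\nu^-)$ is admissible for $\nu$. If $(\alpha,\beta)$ is
admissible for $\nu$, then $(\alpha+\nu^-,\beta+\nu^+)$ is admissible for $0$.
So, by the previous paragraph, $p$ is finite and $p(0)=0$. It is clearly
sublinear, and
\begin{align*}
p(\delta_x)\le Cg(x)^2,\qquad p(-\delta_x)\le-g(x)^2,\qquad
p(-\kappa_{y,h})\le0.
\end{align*}
Take a linear functional $L\le p$, and set $F(x):=L(\delta_x)$. Then
$g^2\le F\le Cg^2$, and $F$ satisfies~\eqref{eq:doubling}.

Both properties are preserved when we replace $F(x)$ by the average of
$t^{-2}F(tx)$ under an invariant mean on the multiplicative group $(0,\infty)$,
or on $\R\setminus\{0\}$ if $g$ is even. So we may assume that $F$ is positively
homogeneous of degree two, and even if $g$ is. For every $k$,
\begin{align*}
\Delta_hF(x)\ge\eta^k\Delta_{3^kh}F(x)\ge-\eta^kF(x).
\end{align*}
Hence $F$ is midpoint convex. Being locally bounded, it is convex and
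continuous. We take $g':=\sqrt F$, which is the gauge of $\{F<1\}$.
\end{proof}

\begin{theorem}\label{thm:char}
The following are equivalent for a Banach space $X$:
\begin{enumerate}
\item $X$ is hyperbolisable;
\item $X$ has an equivalent norm whose square is balanced;
\item $X$ has an equivalent norm whose square is doubling;
\item there exist $\eta\in(0,1)$ and $C$ such that
$\int\|x\|^2d\mu'\le C\int\|x\|^2d\mu$ whenever $\mu\to_\eta\mu'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume~(i), and translate a hyperbolic body so that it contains the origin. By
Proposition~\ref{prop:gauge} and Lemma~\ref{lem:line}, the square $F$ of its
gauge satisfies~\eqref{eq:doubling} for some $\eta$. This says precisely that
$\eta$-collisions do not increase $\int F\,d\mu$. Since $F$ is comparable to
$\|\cdot\|^2$, we get~(iv). Next, (iv) implies~(iii) by
Proposition~\ref{prop:dual}, (iii) implies~(ii) by Lemma~\ref{lem:line},
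and~(ii) implies~(i) by Proposition~\ref{prop:gauge}.
\end{proof}

Condition~(iv) involves finitely many vectors at a time, so we have the
following.

\begin{corollary}\label{cor:local}
A space finitely representable in a hyperbolisable space is hyperbolisable. A
space is hyperbolisable if all its separable subspaces are.
\end{corollary}

\section{Hilbert geometries in non-superreflexive spaces}\label{sec:universal}

For a non-empty closed bounded convex subset $K$ of a Banach space $X$, let
$\hat K$ be the closed cone $\{t(x,1)\mid t\ge0,\ x\in K\}$ in $X\oplus\R$. We
say that $K$ has \emph{rank at least $n$} if, for each $\epsilon>0$, there are
$x_1,\dots,x_n\in\hat K$ such that
\begin{align}\label{eq:rank}
\sum_{j\ne i}x_j-\epsilon x_i\notin\hat K,\qquad\text{for each $i$}.
\end{align}
We write $K_\UU$ for the ultrapower of $K$, a closed bounded convex subset of
$X_\UU$.

\begin{lemma}\label{lem:rank}
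If $K_\UU$ has rank at least $n$, then so does $K$. If $f$ is a continuous
affine function that is non-negative and not identically zero on $K$, and
$K_0:=K\cap\{f=0\}$ has rank at least $n$, then $K$ has rank at least $n+1$.
\end{lemma}

\begin{proof}
The cone over $K_\UU$ consists of the classes of bounded families in $\hat K$.
So, if~\eqref{eq:rank} holds in the ultrapower, then it holds for
$\UU$-almost all representatives.

For the second part, regard $f$ as a linear functional on $X\oplus\R$, so that
$\hat K_0=\hat K\cap\ker f$. Vectors $x_1,\dots,x_n$
satisfying~\eqref{eq:rank} for $K_0$ then satisfy it for $K$. Choose
$x_0\in\hat K$ with $f(x_0)>0$. Since $\hat K$ is closed, these $n$ conditions
survive adjoining $x_0$ to the family, provided $x_0$ is small. The condition
for $i=0$ holds because $f$ is negative on the vector concerned.
\end{proof}

\begin{lemma}\label{lem:james}
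If $K$ is not weakly compact, then it has rank at least $n$ for every $n$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $K$ at once. The case $n=1$ is clear.

By James' theorem~\cite{James}, some $f\in X^*$ does not attain its supremum $s$
on $K$. A maximising sequence has a weak* cluster point $x^{**}\in X^{**}$, which
cannot lie in $X$. Take $\theta$ with
$0<\theta<\operatorname{dist}(x^{**},X)$. For each $k$, the point $x^{**}$ is in
the weak* closure of $S_k:=\{x\in K\mid f(x)\ge s-1/k\}$. So we may choose,
alternately, a norm-one functional $f_{k,i}$ that vanishes at
$x_{k,1},\dots,x_{k,i-1}$ and has $x^{**}(f_{k,i})>\theta$, and a point
$x_{k,i}\in S_k$ at which $f_{k,1},\dots,f_{k,i}$ all exceed $\theta$.

Take the ultrapower along a free ultrafilter in $k$. We obtain functionals $f_i$
of norm at most one, and points $x_j$ of
$K_0:=\{x\in K_\UU\mid f_\UU(x)=s\}$, such that $f_i(x_j)\ge\theta$ for
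$j\ge i$ and $f_i(x_j)=0$ for $j<i$. A weak cluster point $x$ of $(x_j)$ would
satisfy $f_i(x)\ge\theta$ for all $i$. It would also lie in the closed span of
the $x_j$, so that $f_i(x)\to0$. Hence $K_0$ is not weakly compact, and so has
rank at least $n$. Both parts of Lemma~\ref{lem:rank} now show that $K$ has rank
at least $n+1$.
\end{proof}

\begin{theorem}\label{thm:universal}
Let $\Omega$ be any convex body in a Banach space that is not superreflexive.
Then, for every finite metric space $(S,d)$ and every $\epsilon>0$, there is a
map $\phi\colon S\to\Omega$ such that
$d(a,b)-\epsilon\le d_H(\phi(a),\phi(b))\le d(a,b)$ for all $a,b\in S$.
\end{theorem}

\begin{proof}
Let $K$ be the closure of $\Omega$. Some ultrapower of the space is not
reflexive, and there $K_\UU$ contains a ball, so is not weakly compact. By
Lemmas~\ref{lem:james} and~\ref{lem:rank}, $K$ has rank at least $|S|$.

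Given $\epsilon'>0$, choose $(x_i)_{i\in S}$ satisfying~\eqref{eq:rank} with
$\epsilon'$ in place of $\epsilon$. The conditions are open, so we may take these
points in the interior of $\hat K$. By separation, there are functionals $\ell_i$,
non-negative on $\hat K$, with $\ell_i(x_i)=1$ and
$\sum_{j\ne i}\ell_i(x_j)<\epsilon'$. Put
$p_a:=\sum_ie^{d(a,i)/2}x_i$, and let $R$ be the diameter of $S$. Then,
\begin{align*}
p_a\le e^{d(a,b)/2}p_b\qquad\text{and}\qquad
\frac{\ell_b(p_a)}{\ell_b(p_b)}\ge\frac{e^{d(a,b)/2}}{1+\epsilon'e^{R/2}}.
\end{align*}
So $d(a,b)-2\log(1+\epsilon'e^{R/2})\le d_H(p_a,p_b)\le d(a,b)$. We take
$\epsilon'$ small, and let $\phi(a)$ be the point of $\Omega$ on the ray through
$p_a$.
\end{proof}

Applying this to the vertices of large Euclidean squares gives the following.

\begin{corollary}\label{cor:super}
Every hyperbolisable space is superreflexive.
\end{corollary}

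\section{Hilbert geometries in interpolation spaces}\label{sec:theta}

\begin{theorem}\label{thm:theta}
The unit ball of a $\theta$-Hilbertian space is hyperbolic. A Banach lattice is
hyperbolisable if and only if it is superreflexive.
\end{theorem}

\begin{proof}
Let $X=[X_0,H]_\theta$. Choose $a>0$ with $\cosh(a\theta)=3$, and put
$m(z):=\cosh(az)$ and $\eta:=(\cosh a)^{-2}$. Consider the operators
\begin{align*}
T_z\colon(y+h,\ y-h)\mapsto\big(y,\ y+m(z)h,\ y-m(z)h\big),
\qquad0\le\re z\le1,
\end{align*}
between the vector-valued $L_2$ spaces with weights $(1/2,1/2)$ and
$(1-\eta,\eta/2,\eta/2)$. They are given by a bounded analytic family of scalar
matrices.

If $\re z=0$, then $m(z)\in[-1,1]$, and by convexity $T_z$ is a contraction for
$X_0$-valued functions. If $\re z=1$, then $\eta|m(z)|^2\le1$, and by the
parallelogram law $T_z$ is a contraction for $H$-valued functions. We have
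$[L_2(X_0),L_2(H)]_\theta=L_2(X)$ isometrically~\cite[Theorem~5.1.2]{BL}. So, by
Stein interpolation, $T_\theta$ is a contraction for $X$-valued functions. Since
$m(\theta)=3$, this is~\eqref{eq:doubling} for $F=\|\cdot\|^2$. The ball is
therefore hyperbolic, by Lemma~\ref{lem:line} and Proposition~\ref{prop:gauge}.

Pisier~\cite{Pisier79} proved that the complexification of a separable
superreflexive Banach lattice is isomorphic to a $\theta$-Hilbertian space. Each
separable subspace of a lattice lies in a separable sublattice. So the second
statement follows from Corollaries~\ref{cor:local} and~\ref{cor:super}.
\end{proof}

\section{Hilbert geometries in UMD spaces}\label{sec:umd}

In this section $\|\cdot\|_2$ denotes the $L_2$ norm of a random variable, and
$(r_t)$ is a sequence of independent random signs, independent of everything
else. Recall that $X$ is \emph{UMD} if there is $\beta$ such that
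$\|\sum\pm d_t\|_2\le\beta\|\sum d_t\|_2$ for all finite $X$-valued martingale
difference sequences and all choices of signs. Such a space has finite
cotype~\cite{Pisier16}: there are $q\in[2,\infty)$ and $C_q$ with
$(\sum\|v_j\|^q)^{1/q}\le C_q\|\sum r_jv_j\|_2$ for all finite families in $X$.

\begin{lemma}\label{lem:sparse}
Let $\eta=1/m$, with $m$ an integer, and let $(o_t)$ be independent Bernoulli
variables of mean $\eta$. Then, for all $v_1,\dots,v_n\in X$,
\begin{align*}
\Big\|\sum(o_t-\eta)v_t\Big\|_2\le2C_q\eta^{1/q}\Big\|\sum r_tv_t\Big\|_2.
\end{align*}
\end{lemma}

\begin{proof}
By symmetrisation, the left-hand side is at most $2\|\sum r_to_tv_t\|_2$. Assign
each index independently and uniformly to one of $m$ classes, and let $S_j$ be
the sum of $r_tv_t$ over the $j$th class. Each $S_j$ has the law of
$\sum r_to_tv_t$. With fresh signs $r_j'$,
\begin{align*}
\frac1m\sum_j\|S_j\|^2\le\Big(\frac1m\sum_j\|S_j\|^q\Big)^{2/q}
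\le C_q^2m^{-2/q}\,\E_{r'}\Big\|\sum_jr_j'S_j\Big\|^2.
\end{align*}
We take expectations, noting that $\sum r'_jS_j$ has the law of $\sum r_tv_t$.
\end{proof}

\begin{theorem}\label{thm:umd}
Let $\Omega$ be a convex body containing the origin in a UMD space, and let
$0<\lambda<1$. Then, there is a hyperbolic convex body $\Omega'$ with
$\lambda\Omega\subset\Omega'\subset\Omega$. If $\Omega$ is symmetric, then
$\Omega'$ may be taken symmetric.
\end{theorem}

\begin{proof}
Let $g$ be the gauge of $\Omega$. By Propositions~\ref{prop:dual}
and~\ref{prop:gauge} and Lemma~\ref{lem:line}, it suffices to find $\eta$ such
that $\int g^2d\mu'\le\lambda^{-2}\int g^2d\mu$ whenever $\mu\to_\eta\mu'$. We
take $\eta=1/m$ with $m\ge5$.

Let $\mu=\mu_0,\dots,\mu_n=\mu'$ be probability measures, with $\mu_t$ obtained
from $\mu_{t-1}$ by the collision with data $y_t$, $h_t\ne0$, and $\lambda_t>0$.
We follow one particle. Let $Z_0$ have law $\mu_0$. If $Z_{t-1}=y_t\pm h_t$, put
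$\epsilon_t:=\pm1$ with probability $\lambda_t/(2\mu_{t-1}\{y_t\pm h_t\})$. In
all other cases put $\epsilon_t:=0$. Then draw an independent Bernoulli variable
$o_t$ of mean $\eta$, and set
\begin{align*}
Z_t:=Z_{t-1}+(3o_t-1)\epsilon_th_t.
\end{align*}
This is a Markov chain, and $Z_t$ has law $\mu_t$. Define
\begin{align*}
a_t:=(1-o_t)\epsilon_t,\qquad b_t:=(o_t-\eta)\epsilon_t,\qquad
A:=\sum a_th_t,\qquad B:=\sum b_th_t.
\end{align*}

The $b_th_t$ are martingale differences, because $o_t$ is independent of
$\epsilon_t$ and of the past. We claim that the $a_th_t$ are martingale
differences in reverse time. Let $\mathcal G_t$ be generated by $Z_t$ and the
pairs $(\epsilon_s,o_s)$ with $s>t$. These $\sigma$-algebras decrease, and $a_t$
is $\mathcal G_{t-1}$-measurable. By the Markov property,
$\E[a_t\mid\mathcal G_t]=\E[a_t\mid Z_t]$. The events $a_t=1$ and $a_t=-1$ both
have probability $(1-\eta)\lambda_t/2$, and both force $Z_t=y_t$. So this
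conditional expectation is zero, which proves the claim. In particular,
$\E[A\mid Z_n]=0$.

Checking the cases $o_t=0$ and $o_t=1$, we find
\begin{align*}
(1-\eta)\epsilon_t=a_t+b_t\qquad\text{and}\qquad
(1-\eta)(3o_t-1)\epsilon_t=2b_t-(1-3\eta)a_t.
\end{align*}
The first identity and the UMD property give
\begin{align}\label{eq:square}
\Big\|\sum r_t\epsilon_th_t\Big\|_2\le2\beta\big(\|A\|_2+\|B\|_2\big).
\end{align}
The second gives
\begin{align*}
W:=Z_n+cA=Z_0+c'B,\qquad\text{where }
c:=\frac{1-3\eta}{1-\eta}\ge\frac12\text{ and }c':=\frac2{1-\eta}\le3.
\end{align*}

We now bound $B$ by the standard decoupling argument; see~\cite{McConnell}. Let
$(o_t')$ be a copy of $(o_t)$ independent of the chain, and put
\begin{align*}
u_t:=\tfrac12(o_t+o'_t-2\eta)\epsilon_th_t,\qquad
u'_t:=\tfrac12(o_t-o'_t)\epsilon_th_t.
\end{align*}
At step $t$, reveal first $\epsilon_t$ and $o_t+o_t'$, and then $o_t$. This makes
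$u_1,u_1',u_2,u_2',\dots$ a martingale difference sequence. Since
$B=\sum(u_t+u_t')$,
\begin{align*}
\|B\|_2\le\beta\Big\|\sum(u_t-u'_t)\Big\|_2
=\beta\Big\|\sum(o'_t-\eta)\epsilon_th_t\Big\|_2.
\end{align*}
Applying Lemma~\ref{lem:sparse} conditionally on the chain, and
then~\eqref{eq:square}, we get
\begin{align*}
\|B\|_2\le4\beta^2C_q\eta^{1/q}\big(\|A\|_2+\|B\|_2\big).
\end{align*}
So, for any given $\kappa\in(0,1/24]$, we have $\|B\|_2\le\kappa\|A\|_2$ once
$\eta$ is small enough, whatever the collisions.

Since $\E[W\mid Z_n]=Z_n$, we have $c\|A\|_2\le2\|W\|_2$. Therefore
$\|A\|_2\le4\|Z_0\|_2+12\kappa\|A\|_2$. It follows that
$\|A\|_2\le8\|Z_0\|_2$, and that $\|B\|_2\le8\kappa\|Z_0\|_2$. By Jensen's
inequality,
\begin{align*}
\|g(Z_n)\|_2\le\|g(W)\|_2\le\|g(Z_0)\|_2+3\|g(B)\|_2.
\end{align*}
As $g$ is comparable to the norm, the right-hand side is at most
$\lambda^{-1}\|g(Z_0)\|_2$ when $\kappa$ is small enough.
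\end{proof}

\section{A superreflexive space with no hyperbolic convex body}
\label{sec:example}

We construct invariant norms on the group rings of finite groups. Each nearly
satisfies the parallelogram law, and each admits a bounded functional on which
repeated collisions have a large effect. Fix $\gamma\in(0,1)$ throughout.

We identify elements of a group ring with finitely supported functions, and write
$\|\cdot\|_2$ for the $\ell_2$ norm. Let $I$ be the indicator function of the
identity. For a real function $k$ on the group, put
\begin{align*}
k(\nu,\mu):=\sum_{u,v}\nu(u)\mu(v)k(u^{-1}v).
\end{align*}
We call $\nu$ \emph{$n$-sparse} if its support has at most $n$ points.

\subsection{Norms from sparse estimates}

\begin{lemma}\label{lem:norm}
Let $y$ be a real function on a finite group $G$. Suppose that, for each $j\ge0$,
there is a function $K_j$ on $G$ with $K_j(g^{-1})=K_j(g)$ and
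$K_j(1)\le A2^{2\gamma j}$, such that
\begin{align*}
y(\nu,v)^2\le K_j(\nu,\nu),\qquad
\text{for all $v\in G$ and all $2^j$-sparse $\nu$}.
\end{align*}
Then, there is a left-invariant norm on $\R[G]$ such that
\begin{align}\label{eq:NJ}
\|\mu+\mu'\|^2+\|\mu-\mu'\|^2\le2^{1+4\gamma}\big(\|\mu\|^2+\|\mu'\|^2\big),
\end{align}
$\|1\|\le c$, and $|y(1,\mu)|\le c\|\mu\|$, for all $\mu$ and $\mu'$. Here $c$
depends only on $A$ and $\gamma$.
\end{lemma}

\begin{proof}
Positivity on $2$-sparse vectors gives $|K_i|\le K_i(1)$ for $i\ge1$. So we may
define $L_j:=\sum_{i\ge j}2^{-3\gamma i}K_i$. As quadratic forms on $2^j$-sparse
vectors, $L_j\ge L_{j+1}\ge0$ and $L_j\ge2^{-3\gamma j}K_j$. For $S\subset G$
with $|S|\le2^j$, put
\begin{align*}
N_{j,S}(\mu):=\sup\{y(\nu,\mu)\mid
\text{$\nu$ is supported in $S$, and $L_j(\nu,\nu)\le1$}\}.
\end{align*}
We have $N_{j,S}(v)^2\le2^{3\gamma j}$ for each $v\in G$, so $N_{j,S}$ is finite.
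It is a Hilbertian seminorm. Moreover, $N_{j,S}\le N_{j+1,S'}$ if $S\subset S'$
and $|S'|\le2^{j+1}$. Define
\begin{align*}
\|\mu\|^2:=\|\mu\|_2^2+\sum_{j\ge0}2^{-4\gamma j}\max_{|S|\le2^j}N_{j,S}(\mu)^2.
\end{align*}
This norm is left-invariant, and $\|1\|^2\le1+\sum2^{-\gamma j}$. The term with
$j=0$ gives $y(1,\mu)^2\le L_0(1)\|\mu\|^2$, and
$L_0(1)\le A\sum2^{-\gamma i}$.

Given $\mu$ and $\mu'$, let $S_j$ and $S'_j$ attain the respective maxima. The
Hilbertian norm defined by
\begin{align*}
N^2:=\|\cdot\|_2^2+\sum_{j\ge0}2^{-4\gamma(j+1)}N_{j+1,S_j\cup S'_j}^2
\end{align*}
is at most $\|\cdot\|$ everywhere, and is at least $2^{-2\gamma}\|\cdot\|$ at
$\mu$ and at $\mu'$. Hence,
\begin{align*}
\|\mu+\mu'\|^2+\|\mu-\mu'\|^2\ge2^{1-4\gamma}\big(\|\mu\|^2+\|\mu'\|^2\big).
\end{align*}
Applying this to the sum and difference of two vectors gives~\eqref{eq:NJ}.
\end{proof}

\subsection{Kernels on a tree}
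Let $\GG:=\langle a,b,r\mid r^2=1\rangle$. Its Cayley graph is a $5$-regular
tree. Denote by $|g|$ the length of the reduced word of $g$, and by $\omega(g)$
the number of occurrences in this word of the subwords $br$ and $rb^{-1}$. At
each vertex $x$, call the pair of edges leading to $xb^{-1}$ and $xr$ the
\emph{marked turn}. Then $\omega(u^{-1}v)$ counts the marked turns on the
geodesic from $u$ to $v$. For $\tau,\rho\ge0$, put
\begin{align*}
k_{\tau,\rho}(g):=\exp\big(-\tau\omega(g)-\rho|g|\big).
\end{align*}

\begin{lemma}\label{lem:kernel}
If $\rho\ge\tau$, then $k_{\tau,\rho}(\nu,\nu)\ge0$ for all $\nu$. In any case,
$k_{\tau,\rho}(\nu,\nu)\ge-2\tau n\|\nu\|_2^2$ for all $n$-sparse $\nu$.
\end{lemma}

\begin{proof}
By Schoenberg's theorem, $e^{-\psi}$ is positive semidefinite when $\psi$ is a
squared Hilbert space distance. Such $\psi$ form a convex cone, which contains
the path distance for any non-negative edge lengths on a tree.

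To the five edges at a vertex $x$, assign Euclidean vectors of squared length
$1/2$, orthogonal to one another except that the two of the marked turn are
opposite. Let $\phi_x(u)$ be the vector of the edge pointing from $x$ towards
$u$, and let $\phi_x(x):=0$. Then,
\begin{align*}
\sum_x\|\phi_x(u)-\phi_x(v)\|^2=|u^{-1}v|+\omega(u^{-1}v).
\end{align*}
The first statement follows.

For the second, root the tree at the identity. Give an edge length one if it
forms a marked turn with the next edge towards the root, and length zero
otherwise. The resulting distance $d'(u,v)$ differs from $\omega(u^{-1}v)$ by at
most $2$, since the two counts can disagree only at the vertex of the geodesic
nearest the root. So $k_{\tau,\rho}(u^{-1}v)$ is within $2\tau$ of the positive
semidefinite kernel $\exp(-\tau d'(u,v)-\rho|u^{-1}v|)$. We finish by using
$\|\nu\|_1^2\le n\|\nu\|_2^2$.
\end{proof}

\subsection{A rapidly decreasing function}
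Choose $\kappa\in(0,1/4)$ such that $(2\kappa)^{\gamma/4}\le e^{-2}$. Put
$\sigma:=\kappa\gamma/(4\pi)$ and $Y(t):=1/\Gamma(1+\sigma t)$. Note that
$Y\ge1$ on $[0,2]$. Substituting $z=e^{\rho/\sigma}$ in Hankel's formula
$2\pi i/\Gamma(s)=\int e^zz^{-s}dz$, we get, for each $M\ge0$,
\begin{align}\label{eq:hankel}
Y(t)=\int e^{-\rho t}\,dw_M(\rho),\qquad\text{for all $t\ge0$}.
\end{align}
Here $dw_M=(2\pi i\sigma)^{-1}\exp(e^{\rho/\sigma})\,d\rho$ along the boundary of
the half-strip given by $\re\rho\ge M+1$ and $|\im\rho|\le\pi\sigma$. This
density decays doubly exponentially on the two unbounded sides, so
$\int e^{|\rho|}d|w_M|<\infty$. Since $M$ is arbitrary, $Y$ decays faster than
any exponential.

\begin{lemma}\label{lem:approx}
For each $M\ge0$ there is $\Lambda(M)\ge1$ with the following property. For every
$\epsilon\in(0,1]$, there are finitely many real numbers $w_l$ and
$\rho_l\ge M+1$ such that
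\begin{align*}
\sup_{t\ge0}\Big|Y(t)-\sum w_le^{-\rho_lt}\Big|\le\epsilon
\qquad\text{and}\qquad\sum|w_l|\le\Lambda(M)\epsilon^{-\gamma}.
\end{align*}
\end{lemma}

\begin{proof}
By adjusting $\Lambda(M)$, we may assume that $T:=\log(1/\epsilon)\ge1$, and we
may allow an error of $\epsilon$ times a constant depending on $M$. Approximate
the integral in~\eqref{eq:hankel}, uniformly in $t$, by a finite sum with
coefficients of total modulus at most $\|w_M\|$. We will take real parts at the
end. After factoring out $e^{-(\re\rho-1)t}$ from each term, it remains to
approximate $e^{-t}e^{-i\alpha t}$, where $|\alpha|\le\pi\sigma$, using real
exponents at least $1$.

Put $s:=\kappa/(2T)$ and $x:=1-e^{-st}$, so that
\begin{align*}
e^{-i\alpha t}=(1-x)^{i\alpha/s}=\sum_{l\ge0}c_lx^l.
\end{align*}
We have $|\alpha|/s\le\gamma T/2$. Cauchy's estimate on the circle $|x|=1/2$,
where $|\arg(1-x)|<1$, gives $|c_l|\le2^le^{\gamma T/2}$. Let $P$ be the sum of
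the terms with $l\le\gamma T/4$. It is a combination of the functions $e^{-lst}$,
with coefficients of total modulus at most
\begin{align*}
\sum_{l\le\gamma T/4}4^le^{\gamma T/2}\le2e^{\gamma T}=2\epsilon^{-\gamma}.
\end{align*}
If $t\le2T$, then $x\le\kappa$, and so
$|e^{-i\alpha t}-P|\le2e^{\gamma T/2}(2\kappa)^{\gamma T/4}\le2\epsilon$. If
$t>2T$, then $e^{-t}|e^{-i\alpha t}-P|\le e^{-2T}(1+2e^{\gamma T})\le3\epsilon$.
So $e^{-t}P$ is the required approximation.
\end{proof}

\subsection{The construction}
Given $M\ge1$ and a positive integer $N$, put $\tau:=M/N$ and
\begin{align*}
y(g):=Y(|g|/N)\,e^{-\tau\omega(g)},\qquad\text{for $g\in\GG$}.
\end{align*}
The point of the next result is that the constant does not depend on $M$.

\begin{proposition}\label{prop:space}
There is $c$, depending only on $\gamma$, with the following property. For each
$M\ge1$ and all sufficiently large $N$, there is a finite quotient $G$ of $\GG$
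and a left-invariant norm on $\R[G]$ satisfying~\eqref{eq:NJ}, such that
$\|1\|\le c$ and $|y(1,\mu)|\le c\|\bar\mu\|$ for every $\mu\in\R[\GG]$ supported
on words of length at most $2N$. Here $\bar\mu$ is the image of $\mu$ in $\R[G]$.
\end{proposition}

\begin{proof}
Take $N$ large enough that $\Lambda(M)\le n^{\gamma/2}$ whenever
$8\tau(n+1)>1$. Since $Y$ decays faster than any exponential, $y$ is in
$\ell_2(\GG)$. Choose an integer $n_0$ with $n_0^{2\gamma}\ge\|y\|_2^2$, and then
$L\ge2N$ with $n_0e^{-L/N}\le1/4$. The group $\GG$ is virtually free, hence
residually finite. So it has a finite quotient $G$ into which the ball of radius
$2n_0L$ injects. For a function $f$ on $\GG$, let $\tilde f$ be the function on
$G$ that agrees with $f$ on the image of the ball of radius $L$, and is zero
elsewhere.

It suffices to verify the hypothesis of Lemma~\ref{lem:norm} for $\tilde y$, with
$A$ depending only on $\gamma$. Let $n=2^j$. If $n\ge n_0$, then we take
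$K_j:=\|y\|_2^2I$, which works by the Cauchy--Schwarz inequality.

Suppose $n<n_0$. Apply Lemma~\ref{lem:approx} with $\epsilon=n^{-1/2}$, using the
parameter $0$ if $8\tau(n+1)\le1$, and the parameter $M$ otherwise. We obtain
\begin{align*}
y=\sum w_lk_l+f,\qquad k_l:=k_{\tau,\rho_l/N},\qquad|f|\le n^{-1/2},\qquad
W:=\sum|w_l|\le\Lambda(0)n^\gamma.
\end{align*}
In both cases, $k_l(\nu,\nu)\ge-\|\nu\|_2^2/4$ for all $(n+1)$-sparse $\nu$. This
follows from the second part of Lemma~\ref{lem:kernel} in the former case, and
from the first part in the latter.

Now let $\nu\in\R[G]$ be $(n+1)$-sparse. Divide its support into clusters by
linking points at distance at most $L$. The kernel $\tilde k_l$ vanishes between
different clusters. After translation, each cluster lifts to the ball of radius
$nL$ in $\GG$. By the choice of $G$, and since $\rho_l\ge1$, the matrix of
$\tilde k_l$ on the cluster differs entrywise by at most $e^{-L/N}$ from that of
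$k_l$ on the lift. Hence $\tilde k_l(\nu,\nu)\ge-\|\nu\|_2^2/2$. So
$k'_l:=\tilde k_l+I$ satisfies $k'_l(1)=2$, and
$k_l'(\nu,\nu)\ge\|\nu\|_2^2/2$ for all $(n+1)$-sparse $\nu$.

Let $\nu$ be $n$-sparse and $v\in G$. The Cauchy--Schwarz inequality, on the
support of $\nu$ together with $v$, gives
\begin{align*}
|\tilde k_l(\nu,v)|\le|k_l'(\nu,v)|+|\nu(v)|\le2\sqrt2\,k'_l(\nu,\nu)^{1/2}.
\end{align*}
Also $|\tilde f(\nu,v)|\le\|\nu\|_2$. Therefore
$\tilde y(\nu,v)^2\le K_j(\nu,\nu)$, where
\begin{align*}
K_j:=16W\sum|w_l|k_l'+2I.
\end{align*}
Finally, $K_j(1)=32W^2+2\le34\Lambda(0)^2n^{2\gamma}$.
\end{proof}

Given $\eta\in(0,1)$, let $\mu_N$ be the product in $\R[\GG]$ of $N$ independent
random factors, each equal to $a(1+r)/2$ with probability $1-\eta$, and to
$b(2-r)$ with probability $\eta$. It is supported on words of length at most
$2N$.

\begin{lemma}\label{lem:gain}
For fixed $M$ and $\eta$, we have $\E\,y(1,\mu_N)^2\ge e^{2\eta M}/2$ for all
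sufficiently large $N$.
\end{lemma}

\begin{proof}
Let $m$ be the number of factors of the second kind. On expanding the product,
each word obtained is reduced. Its length is $N$ plus the number of letters $r$
chosen, and $\omega$ counts those chosen from factors of the second kind. So,
by~\eqref{eq:hankel},
\begin{align*}
y(1,\mu_N)=\int e^{-\rho}\Big(\frac{1+e^{-\rho/N}}2\Big)^{N-m}
\big(2-e^{-(M+\rho)/N}\big)^m\,dw_0(\rho).
\end{align*}
The integrand is bounded in modulus by $e^{M+|\rho|}$, since
$|2-e^{-z}|\le1+|z|$ when $\re z\ge0$. Almost surely, $m/N$ tends to $\eta$. The
integrand then tends to $e^{\eta M}e^{-3(1-\eta)\rho/2}$, and the integral to
$e^{\eta M}Y(3(1-\eta)/2)\ge e^{\eta M}$. The result follows from Fatou's lemma.
\end{proof}

\begin{theorem}\label{thm:example}
For each $\lambda\in(1,2)$, there is a separable superreflexive Banach space
that contains no hyperbolic convex body and satisfies
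\begin{align*}
\|x+y\|^2+\|x-y\|^2\le2\lambda\big(\|x\|^2+\|y\|^2\big),
\qquad\text{for all $x$ and $y$}.
\end{align*}
\end{theorem}

\begin{proof}
Choose $\gamma$ with $2^{4\gamma}=\lambda$. For each integer $k\ge2$, put
$\eta:=1/k$ and $M:=k^2$, and take $N$ large enough for both
Proposition~\ref{prop:space} and Lemma~\ref{lem:gain}. Let $X_k=\R[G]$ be the
resulting normed space, and let $X$ be the $\ell_2$-sum of these spaces. It
inherits~\eqref{eq:NJ}. Since $\lambda<2$, it is uniformly non-square, and hence
superreflexive by a theorem of James; see~\cite{Pisier16}.

Suppose that $X$ is hyperbolisable. By Theorem~\ref{thm:char}, it carries a
doubling convex function $F$ with $\|\cdot\|^2\le F\le C\|\cdot\|^2$, for some
$C$. Inequality~\eqref{eq:doubling} then holds with $\eta=1/k$ for all large $k$.
Restrict $F$ to $X_k$ and average it over left translations. This preserves these
properties and makes $F$ left-invariant.

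For $\mu\in X_k$, apply~\eqref{eq:doubling} with $x=(1+r)\mu/2$ and
$h=(1-r)\mu/2$. The points $x\pm h$ are $\mu$ and $r\mu$, and the points
$x\pm3h$ are $(2-r)\mu$ and $r(2-r)\mu$. Using invariance, we get
\begin{align*}
(1-\eta)F\Big(\frac{a(1+r)}2\mu\Big)+\eta F\big(b(2-r)\mu\big)\le F(\mu).
\end{align*}
By induction, $\E F(\bar\mu_N)\le F(1)\le Cc^2$. On the other hand,
\begin{align*}
\E F(\bar\mu_N)\ge\E\|\bar\mu_N\|^2\ge c^{-2}\,\E\,y(1,\mu_N)^2
\ge\frac{e^{2k}}{2c^2}.
\end{align*}
Since $c$ and $C$ do not depend on $k$, this is a contradiction for large $k$.
\end{proof}

\begin{questions}
Does the conclusion of Theorem~\ref{thm:universal} hold in every Banach space
that is not hyperbolisable? Does the conclusion of Theorem~\ref{thm:umd} hold in
every Banach space that is?
\end{questions}

\end{document}
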